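\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tp}{\widetilde{\mathsf{P}}}
\newcommand{\tE}{\widetilde{\mathsf{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\po}{P_\omega}
\newcommand{\eo}{E_\omega}
\allowdisplaybreaks

\begin{document}

\title[Collisions of a growing number of transient RWRE]
{How many walkers meet infinitely often in a transient random environment?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely many independent walkers move in a common i.i.d., uniformly elliptic environment on $\Z$, in which each of them is transient with exponent $\kappa$. For every nondecreasing sequence $d_n\to\infty$ and every $\kappa>0$, we give a necessary and sufficient condition for the first $d_n$ walkers to be at the same site at time $n$ for infinitely many $n$. At zero speed, the critical number of walkers is $c_*\log n$ with an explicit constant $c_*$. It is $(\log n)^{1/\kappa+o(1)}$ for $1<\kappa<2$, it is $(\log\log n)^{1/2+o(1)}$ for $\kappa=2$, and it is bounded for $\kappa>2$.
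\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Motivation and main result}
The study of collisions of random walks starts with P\'olya \cite{Polya}. On $\Z$, the largest number of independent simple random walks that meet infinitely often is three, see Dvoretzky and Erd\H{o}s \cite{DE}. On inhomogeneous graphs the question is delicate already for two or three walkers. We refer to Krishnapur and Peres \cite{KP}, to Barlow, Peres and Sousi \cite{BPS} and, for triple collisions, to \cite{CDA} and \cite{CSW}.

A common random environment on $\Z$ favours meetings, since its traps hold all the walkers at the same places. For the recurrent case, see Gantert, Kochler and P\`ene \cite{GKP}, Gallesco \cite{Gal}, and \cite{DGP18}. The work closest to the present one is due to Devulder, Gantert and P\`ene \cite{DGP}. They proved that in the transient case with exponent $0<\kappa<1$, any fixed number of walkers meet infinitely often. Devulder \cite{Dev} showed that a simple random walk can be added to the group when $\kappa<1/2$.

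In these results the number of walkers is fixed. Here we let it grow with time, and we determine exactly which rates of growth allow infinitely many meetings.

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$, with law $\p$ and expectation $\E$, and put $\rho_x:=(1-\omega_x)/\omega_x$. Fix a bounded sequence $(x_i)_{i\ge1}$ of integers of the same parity. Under the \emph{quenched law} $\po$, the walkers $S^{(i)}$, $i\geq1$, are independent Markov chains with $S^{(i)}_0=x_i$, which jump from $y$ to $y+1$ with probability $\omega_y$ and to $y-1$ otherwise. The \emph{annealed law} is $\PP:=\int\po\,\p(\mathrm d\omega)$. Our standing hypotheses are
\begin{gather}
\p[\e_0\le\omega_0\le1-\e_0]=1\quad\text{for some }\e_0\in(0,1/2),\label{UE}\\
\E(\log\rho_0)<0,\qquad \E(\rho_0^\kappa)=1\quad\text{for some }\kappa>0.\label{kappa}
\end{gather}
They are those of \cite{DGP} without the restriction $\kappa<1$. In particular, $\log\rho_0$ may be arithmetic. By Solomon \cite{Sol}, each walker tends to $+\infty$, and its speed is zero if and only if $\kappa\le1$.

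The criterion involves the shape of the bottom of a deep trap. Let $\tp$ be the law under which the $\omega_x$ are independent, with their original law for $x\le0$, and with density $\rho_x^\kappa$ with respect to it for $x\geq 1$. Under $\tp$ the walk is positive recurrent. We denote by $\nu$ its stationary probability of being at $0$ at even times, that is,
\begin{equation}\label{nu}
\frac1\nu=(1-\omega_0)\big(1+\rho_{-1}+\rho_{-1}\rho_{-2}+\cdots\big)
+\omega_0\Big(1+\frac1{\rho_1}+\frac1{\rho_1\rho_2}+\cdots\Big).
\end{equation}
With $a\wedge b:=\min(a,b)$, we set
$$
\Psi(t,d):=\tE\big[1\wedge t\nu^d\big].
$$

\begin{thm}\label{main}
Assume \eqref{UE} and \eqref{kappa}. Let $(d_n)_{n\ge2}$ be any nondecreasing sequence of integers with $d_n\ge2$, and let
$$
\mathcal M:=\big\{S^{(1)}_n=S^{(2)}_n=\dots=S^{(d_n)}_n\ \text{for infinitely many }n\big\}.
$$
For $\kappa\le2$, we have $\PP(\mathcal M)=1$ if the following series diverges, and $\PP(\mathcal M)=0$ if it converges:
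\begin{align*}
&\sum_{n}\frac{\Psi(n,d_n)}{n\,(d_n\log d_n)^\kappa}&&\text{if }0<\kappa\le1,\\
&\sum_{n}\frac{1}{n\,(d_n\log d_n)^\kappa}&&\text{if }1<\kappa<2,\\
&\sum_{n}\frac{1}{(n\log n)\,d_n^2\log d_n}&&\text{if }\kappa=2.
\end{align*}
For $\kappa>2$, we have $\PP(\mathcal M)=0$ as soon as $\sup_n d_n\ge4$.
\end{thm}

Theorem 1.1 of \cite{DGP} is the case where $\kappa<1$ and $d_n$ is constant. The last assertion is an easy complement, which shows that no unbounded sequence works when $\kappa>2$. We do not discuss two or three walkers in that regime.

To describe some consequences, let
$$
D_n:=\sup\big\{d\geq1:\ S_n^{(1)}=\dots=S_n^{(d)}\big\},\qquad n\ge1.
$$
Let $\omega_-<1/2<\omega_+$ be the extreme points of the support of $\omega_0$, and set
$$
p_*:=\frac{(2\omega_+-1)(1-2\omega_-)}{(\omega_+-\omega_-)\min(\omega_+,1-\omega_-)},
\qquad c_*:=\frac1{\log(1/p_*)}.
$$

\begin{cor}\label{cor1}
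Assume \eqref{UE} and \eqref{kappa}. Then $\PP$-almost surely,
\begin{align*}
&\limsup_{n\to\infty}\frac{D_n}{\log n}=c_*&&\text{if }0<\kappa\le1,\\
&\limsup_{n\to\infty}\frac{\log D_n}{\log\log n}=\frac1\kappa&&\text{if }1<\kappa<2,\\
&\limsup_{n\to\infty}\frac{\log D_n}{\log\log\log n}=\frac12&&\text{if }\kappa=2.
\end{align*}
\end{cor}

So logarithmically many walkers meet infinitely often exactly when the speed is zero. The number $p_*/2$ was found by Gantert, Peres and Shi \cite{GPS} as the upper limit of the normalized maximal local time of Sinai's walk. In both problems it comes from the steepest possible valley.

The theorem also yields the second order term, which has a phase transition of its own.

\begin{cor}\label{cor2}
Assume in addition that $\kappa<1$ and that $\rho_0$ takes finitely many values, the smallest being $\rho_-$ and the largest $\rho_+$. Put
$$
\gamma:=\frac{\log\p[\rho_0=\rho_-]}{\log\rho_-}-\frac{\log\p[\rho_0=\rho_+]}{\log\rho_+}.
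$$
If $\gamma\le1$, then $\limsup_n(D_n-c_*\log n)/\log\log n=c_*(1-\gamma)$ almost surely. If $\gamma>1$ and $0<\lambda<1$, the probability that $D_n\ge c_*\log n-(\log n)^\lambda$ infinitely often is $1$ if $\lambda\ge(\gamma-1)/(\gamma-\kappa)$, and $0$ otherwise.
\end{cor}

\subsection{Sketch of the proof and organization of the paper}
Suppose that $\kappa<2$. The arrival times of $d$ walkers at distance $N$ are spread over a period $\Delta\approx N^{1/\kappa}\log d$. A valley keeps all of them during such a period only if its mean exit time is of order $d\Delta$ at least. Such a valley exists at distance of order $N$ with probability about $N(d\Delta)^{-\kappa}=(d\log d)^{-\kappa}$. Once inside, the walkers have about $\Delta$ attempts to meet, each with success probability $\nu^d$, and this explains the factor $\Psi$. When $\kappa=2$, the spread becomes $\sqrt{N\log N\log d}$.

The idea of gathering the walkers in a valley much deeper than all the previous ones comes from \cite{DGP}. The description of deep valleys through a tilted potential and nearly exponential crossing times is classical, see \cite{ESZ}, \cite{ESTZ} and \cite{DG}. An exact criterion requires estimates which remain sharp after being raised to the power $d$. We obtain them from the spectral representation of passage times and from a bound on transition probabilities valid in every uniformly elliptic environment (Lemma \ref{flat}).

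These tools are collected in Section \ref{S2}. Section \ref{S3} constructs the valleys where the meetings take place when the series diverges. Section \ref{S4} rules out meetings when it converges, and concludes. Two auxiliary results are proved in Section \ref{S5}.

\section{Potential and preliminary estimates}\label{S2}

The letters $c,C$ denote positive constants which may change from line to line. They depend only on the law of $\omega_0$ and on parameters that have been fixed. In ``a.s.\ for large $x$'', the threshold may be random. We write $\DD:=\{2,4,8,\dots\}$. Unless stated otherwise, all the walkers start from $0$; this is justified in Subsection \ref{red}.

\subsection{Potential and hitting times}
The potential is given by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. Its increments are bounded by $L:=\log(1/\e_0)$. The walk is reversible with respect to
$\pi(x):=e^{-V(x-1)}+e^{-V(x)}=e^{-V(x)}/\omega_x$. The variables
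$$
W_x:=\sum_{y\le x}e^{V(x)-V(y)},\qquad R_x:=\sum_{y\ge x}e^{V(y)-V(x)}
$$
are independent and have the same law. We write $\po^z$ for the law of a single walk $S$ started from $z$, and $p_t(z,x):=\po^z(S_t=x)$. The hitting times of $x$ by $S$ and by $S^{(i)}$ are $\tau(x)$ and $\tau^{(i)}(x)$.

\begin{fact}[see \cite{Zei}, and {\cite[Fact 2.1]{DGP}} for \eqref{golosov}]\label{fact}
For $x\le y$ and integers $t\geq1$,
\begin{gather}
\po^y(\tau(x)<\infty)=\frac{\sum_{k\ge y}e^{V(k)}}{\sum_{k\ge x}e^{V(k)}},\qquad
\eo^x\tau(x+1)=2W_x-1,\qquad \sum_{k\geq0}p_k(x,x)=\frac{R_x}{\omega_x},\label{classical}\\
\po^x(\tau(y+1)<t)\le t\,e^{V(x)-V(y)}.\label{golosov}
\end{gather}
\end{fact}

By reversibility, $p_{2k}(x,x)$ is nonincreasing in $k$. Conditioning on the position at time $t-1$ shows that
\begin{equation}\label{trivial}
p_t(z,x)\le1-\e_0,\qquad t\ge1.
\end{equation}

\subsection{Tail estimates for the potential}
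Put $\eta:=1\wedge(\kappa/2)$, so that $\E\rho_0^\eta<1$ and $\tE\rho_1^{-\eta}=\E\rho_0^{\kappa-\eta}<1$. For $x\geq0$ and an interval of integers $J$, let
$$
V^\uparrow(x):=\max_{0\le y\le z\le x}[V(z)-V(y)],\qquad
U_x:=e^{V^\uparrow(\lfloor x/2\rfloor)},\qquad
\Gamma(J):=\sum_{y\le z,\ [y,z]\cap J\ne\emptyset}e^{V(z)-V(y)}.
$$

\begin{lem}\label{env}
\textup{(i)} For $h\ge0$ and $t>0$, we have $ce^{-\kappa h}\le\p(\sup_{y\ge0}V(y)\ge h)\le e^{-\kappa h}$ and $\p(R_0>t)\le Ct^{-\kappa}$.

\textup{(ii)} For $x\geq1$ and $s>0$, we have $\p(U_x\le s)\le C\exp(-cxs^{-\kappa})$. In particular, $\E U_x^{-\kappa}\le C/x$ and $\sum_{x\geq1}\p(U_x\le s)\le Cs^\kappa$.

\textup{(iii)} Fix $K$. If $N$ is large, $|J|\le K\log N$ and $N^{1/(2\kappa)}\le t\le N^{2/\kappa}$, then $\p(\Gamma(J)>t)\le Ct^{-\kappa}\log N$.

\textup{(iv)} There is $K_0$ such that, with $\ell:=\lceil K_0\log N\rceil$, a.s.\ for large $N\in\DD$ we have $\po^y(\tau(y-\ell)<\infty)\le N^{-3}$ for all $0\le y\le3N$.
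\end{lem}

\begin{proof}
(i) The first estimate follows by optional stopping of the martingale $e^{\kappa V}$, the overshoot of $V$ being at most $L$. The second is a weak form of Kesten's theorem \cite{Kes}, and here is a proof which covers the arithmetic case. For $k\in\Z$, let $O_k$ be the number of $y\ge0$ with $V(y)\in[k,k+1)$, and let $q:=\kappa+1$. Since $\p(V(y)\ge-1)$ decays exponentially, the strong Markov property gives $\E O_k^q\le Ce^{-\kappa k}$. Outside an event of probability at most $t^{-\kappa}$, we have $R_0\le\sum_{k\le\log t}e^{k+1}O_k$. This sum has $L^q$ norm at most $Ct^{1/q}$, and Markov's inequality applies.

(ii) We may assume $s\ge1$. The excursions of $V$ between weak descending ladder epochs are i.i.d.\ with integrable length, and their height exceeds $\log s$ with probability at least $cs^{-\kappa}$ (Iglehart's estimate; see \cite[Proposition 2.3]{DGP}, which includes the arithmetic case). By Wald's identity, $\min\{x:V^\uparrow(x)>\log s\}$ has mean at most $Cs^\kappa$. So $V$ rises by more than $\log s$ within an interval of length $\lceil2Cs^\kappa\rceil$ with probability at least $1/2$. It remains to cut $[0,x/2]$ into such intervals.

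(iii) Let $k:=\lceil\e\log N\rceil$, with $\e$ so small that $k^2e^{Lk}\le N^{1/(4\kappa)}$ for large $N$. Cover $J$ by a bounded number of consecutive intervals of length $k$. A segment $[y,z]$ meeting $J$ either contains one of their endpoints $m$, or lies inside one of them. Hence $\Gamma(J)\le\sum_mW_mR_m+Ck^2e^{Lk}$. By (i) and independence, $\p(W_mR_m>s)\le Cs^{-\kappa}\log s$ for $s\ge2$, and the claim follows.

(iv) By \eqref{classical}, the quenched probability is at most $e^{V(y)-V(y-\ell)}R_y$, whose moment of order $\eta$ is $C(\E\rho_0^\eta)^\ell$. Apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

We will also use that, for $\kappa\le2$ and a nonnegative variable $X$,
\begin{equation}\label{weak}
\p(X>t)\le At^{-\kappa}\ \ \text{for all }t>0\quad\Longrightarrow\quad \E\big[(1\wedge X/s)^3\big]\le CAs^{-\kappa}\ \ \text{for all }s>0.
\end{equation}

\subsection{Estimates for the arrival times}
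For $x\ge2$, let $A_x$ be the time needed to go from $0$ to $x$ by the walk reflected at $0$, that is, with $\omega_0$ replaced by $1$. Let $a_x$ and $\sigma_x^2$ be its quenched mean and variance. Let $\mu_x$ be the largest eigenvalue of the Green matrix of this walk killed at $x$. The fluctuations of $A_x$ are governed by
$$
w_x(s):=\sigma_x\sqrt s+\mu_xs.
$$
The next proposition is deterministic and is proved in Section \ref{S5}. In (a) and (b), the indices $y,y',z,z'$ range over $\{0,\dots,x-1\}$.

\begin{prop}\label{passage}
There are $c,C,c_1,s_0>0$ such that the following holds for all $\omega\in[\e_0,1-\e_0]^\Z$ and $x\ge2$.

\textup{(a)} $A_x$ has the law of $2\xi+A'$, where $\xi$ is geometric on $\{1,2,\dots\}$, $A'\ge0$ is independent of $\xi$, and
$$
\eo A'\le\frac{Cx^5}{a_x}\max_{y\le y'\le z\le z'}e^{V(y')-V(y)+V(z')-V(z)}.
$$

\textup{(b)} The sequence $\sigma_x$ is nondecreasing, $\sigma_x\ge c\max(\sqrt x,\mu_x)$, and
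\begin{gather*}
a_x\le C\sum_{y\le z}e^{V(z)-V(y)},\qquad U_x\le\mu_x\le C\max_yW_yR_y,\\
\frac12\sum_y\max_{z\ge y}e^{2(V(z)-V(y))}-\frac x2\le\sigma_x^2\le C\sum_yW_yR_y^2.
\end{gather*}

\textup{(c)} We have $\max_t\po(A_x=t)\le C/\sigma_x$, and
$$
\po\big(|A_x-a_x|>Cw_x(s)\big)\le2e^{-s}\quad(s\ge1),\qquad
\po\big(A_x>a_x+c_1w_x(s)\big)\ge e^{-s/2}\quad(s\ge s_0).
$$
\end{prop}

Deleting the negative excursions of $S$ gives a coupling with $A_x\le\tau(x)\le A_x+\zeta$, where $\zeta$ is their total duration. We have $\eo\zeta\le2R_0\sum_{y<0}\pi(y)<\infty$ a.s., so $\po(\zeta>x^{1/4})=O(x^{-1/4})$. Since $\sigma_x\geq c\sqrt x$, it follows that a.s.\ for large $x$,
\begin{align}
\po\big(\tau(x)>a_x+c_1w_x(s)\big)&\ge e^{-s/2},&&s\ge s_0,\label{T1}\\
\po\big(|\tau(x)-a_x|>Cw_x(s)\big)&\le2e^{-s}+x^{-1/5},&&s\ge1,\label{T2}\\
\po\big(t-b\le\tau(x)\le t\big)&\le Cb/\sigma_x+x^{-1/5},&&b,t\ge0.\label{T3}
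\end{align}

\begin{lem}\label{sizes}
Let $\kappa\le2$. The following families, indexed by $x\ge2$, are tight under $\p$:
\begin{itemize}
\item $\mu_x/x^{1/\kappa}$;
\item $a_x/x^{1/\kappa}$ if $\kappa<1$, $a_x/(x\log x)$ if $\kappa=1$, and $a_x/x$ if $\kappa>1$;
\item $\sigma_x/x^{1/\kappa}$ if $\kappa<2$, and $\sigma_x/\sqrt{x\log x}$ if $\kappa=2$.
\end{itemize}
Moreover, if $\kappa=2$, then $\sigma_x^2\ge cx\log x$ a.s.\ for large $x$.
\end{lem}

\begin{proof}
For $\mu_x$, cover $[0,x)$ by intervals $J$ of length $\lceil\log x\rceil$. Then use $\max_{y\in J}W_yR_y\le\Gamma(J)$ and Lemma \ref{env}(iii).

Consider a sum of $x$ nonnegative variables with tails bounded by $Ct^{-\alpha}$. Truncating at $Kx^{1/\alpha}$ and taking expectations shows that, in probability, it is $O(x^{1/\alpha})$, $O(x\log x)$ or $O(x)$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. No independence is needed. We apply this to $R_y$ with $\alpha=\kappa$, and to $W_yR_y^2$ with $\alpha=\kappa/2$, which is allowed because $\E W_y^{\kappa/2}<\infty$.

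Finally let $\kappa=2$, $N\in\DD$, $m:=\lceil\log^2N\rceil$ and
$X_y:=N^{1/4}\wedge\max_{0\le k\le m}e^{2(V(y+k)-V(y))}$.
For $1\le t\le N^{1/4}$, Lemma \ref{env}(i) gives $\p(X_y\ge t)\ge c/t-\sum_{k>m}\p(V(k)\ge0)$. So $\E X_y\ge c\log N$ for large $N$. The $X_y$ are $m$-dependent, hence $\sum_{0\le y<N-m}X_y$ has variance at most $CmN^{3/2}$. We conclude by Chebyshev's inequality, the Borel--Cantelli lemma and Proposition \ref{passage}(b).
\end{proof}

\subsection{An estimate for the transition probabilities}
For an even integer $r\ge2$, put
$$
\nu_r(x):=\frac{\pi(x)}{\sum_{|k|\le r/2}\pi(x+2k)}=\frac{\pi(x)}{\sum_{y=x-r-1}^{x+r}e^{-V(y)}}.
$$
This quantity depends only on $(\omega_y)_{|y-x|\le r}$.

\begin{lem}\label{flat}
For all $\omega\in[\e_0,1-\e_0]^\Z$, $x,z\in\Z$ and $t\ge1$,
\begin{gather}
\sum_y|p_{t+2}(z,y)-p_t(z,y)|\le Ct^{-1/2},\label{TV}\\
p_t(z,x)\le\nu_r(x)\Big(\po^z(|S_t-x|\le r)+Cr^2e^{Lr}t^{-1/2}\Big).\label{local}
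\end{gather}
\end{lem}

\begin{proof}
Since $p_2(y,y)\ge\e_0$, the two-step kernel is $\e_0I+(1-\e_0)Q$ for a Markov kernel $Q$. Its $k$-th power is a binomial mixture of the powers of $Q$. The binomial laws with $k$ and $k+1$ trials are at total variation distance $O(k^{-1/2})$, which gives \eqref{TV}.

Let $f(y):=p_t(z,y)/\pi(y)$. For $y$ of the parity of $z+t$, reversibility gives
$$
\po^z(S_{t+2}>y)-\po^z(S_t>y)=\pi(y)\,\omega_y\omega_{y+1}\,\big(f(y)-f(y+2)\big).
$$
Thus $|f(y)-f(y+2)|\le Ct^{-1/2}/\pi(y)$. We may assume that $x$ has the parity of $z+t$. Since $e^{-L}\le\pi(y+1)/\pi(y)\le e^L$, for $y=x+2k$ with $|k|\le r/2$ we get
$\pi(y)f(x)\le p_t(z,y)+Cre^{Lr}t^{-1/2}$. Summing over $k$ proves \eqref{local}.
\end{proof}

\subsection{The infinite valley and some reductions}\label{red}
By \eqref{nu}, $\nu=\pi(0)/\sum_ye^{-V(y)}$ and $\nu\le1-\e_0$. Since $\tE e^{-\eta V(y)}\le e^{-c|y|}$ and $\eta\le1$, the variable $Z_r:=\sum_{|y|>r}e^{-V(y)}$ satisfies
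\begin{equation}\label{trunc}
\tp(Z_r>e^{-cr})\le Ce^{-cr},\qquad \nu\le\nu_r(0)\le(1+Z_r)\,\nu.
\end{equation}
Fix a median $p_0\in(0,1)$ of $\nu$ under $\tp$, and put $\delta:=1/(4\log(1/p_0))$. Then
\begin{equation}\label{half}
\Psi(t,d)\ge1/2\qquad\text{whenever }d\le4\delta\log t.
\end{equation}
The next lemma is needed only for $\kappa=1$. It is proved in Section \ref{S5}.

\begin{lem}\label{regular}
For large $n$ and all $d\ge\delta\log n$,
$$
\Psi(n\log^2n,d)-\Psi(n/\log^2n,d)\le C(\log\log n)^{-1/2}.
$$
\end{lem}

For $\kappa\le2$, we define
$$
\Phi(n,d):=\begin{cases}(d\log d)^{-\kappa}&\text{if }\kappa<2,\\ (d^2\log d\,\log n)^{-1}&\text{if }\kappa=2,\end{cases}
\qquad\qquad \Sigma:=\sum_{n\in\DD}\Phi(n,d_n)\Psi(n,d_n).
$$
The series of Theorem \ref{main} converges if and only if $\Sigma<\infty$. Indeed, $b_n:=\Phi(n,d_n)\Psi(n,d_n)$ satisfies $b_m\le2b_n$ for $n\le m\le2n$, so $\Sigma$ and $\sum_n b_n/n$ converge together. For $\kappa>1$ the factor $\Psi$ can be dropped: we use \eqref{half} if $d_n\le\delta\log n$, and the sum of $\Phi(n,d_n)/n$ over the other $n$ is finite.

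We also note that
\begin{equation}\label{small}
\text{if $\kappa<1$ and $d_n\le2\delta\log n$ for infinitely many $n$, then $\Sigma=\infty$.}
\end{equation}
Indeed, for such an $n$, the indices in $\DD\cap[\sqrt n,n]$ contribute at least $c\log n\,(\log n\log\log n)^{-\kappa}$, by \eqref{half}.

\begin{lem}\label{reduction}
It is enough to prove Theorem \ref{main} when $d_n=O(\log n)$ and $x_i=0$ for all $i$.
\end{lem}

\begin{proof}
By \eqref{trivial}, $\po(D_n\ge d)\le(1-\e_0)^{d-1}$. So for $K$ large enough, $D_n<K\log n$ a.s.\ for large $n$, and also $\Psi(n,\lceil K\log n\rceil)\le1/n$. Replacing $d_n$ by $d_n\wedge\lceil K\log n\rceil$ therefore affects neither $\PP(\mathcal M)$ nor the finiteness of $\Sigma$.

By translation, we may assume that the $x_i$ are even and nonpositive. For such a starting point $z$, the strong Markov property at $\tau(0)$ and \eqref{TV} give
$\sum_y|p_t(z,y)-p_t(0,y)|\le Ct^{-1/2}\eo^z\tau(0)$.
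By Griffeath's theorem \cite{Gri}, two copies of a Markov chain can be coupled so that, for every $t$, the probability that they have not coalesced by time $t$ is the total variation distance of their laws at time $t$. Given $\omega$, couple in this way each $S^{(i)}$ with a walker started from $0$, independently over $i$. By the Borel--Cantelli lemma, all the pairs coalesce, and for large $i$ the $i$-th pair does so before time $i^3$. Hence for large $n$, the first $d_n$ walkers coincide with their partners at time $n$.
\end{proof}

From now on we work under the assumptions of Lemma \ref{reduction}.

\section{Construction of the meeting valleys}\label{S3}

In this section we assume that $\kappa\le2$ and $\Sigma=\infty$, and we prove that $\PP(\mathcal M)=1$. If $\kappa<1$, we may also assume that $d_n\ge\delta\log n$. Indeed, replacing $d_n$ by $\max(d_n,\lceil\delta\log n\rceil)$ decreases $\mathcal M$, and it keeps $\Sigma$ infinite by \eqref{small}.

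\subsection{The valleys}
Let $j$ be a large integer, $n:=2^j$, $r:=2\lceil\sqrt j\,\rceil$, and let $d$ be an integer with $2\le d\le j^{3/2}$. We use the following space scale $N_j$ and time spread $\Delta$:
$$
\begin{array}{c|cccc}
&\kappa<1&\kappa=1&1<\kappa<2&\kappa=2\\ \hline
N_j&\lfloor(n/\log j)^\kappa\rfloor&\lfloor n/j\rfloor&n&n\\
\Delta&n&(n/j)\log d&n^{1/\kappa}\log d&\sqrt{nj\log d}
\end{array}
$$
In all cases $\sqrt n\le\Delta\le n$ and $N_{j+1}\le C\Delta^\kappa$. The interval $I_j:=[N_j+r+1,\,N_{j+1}-j^2]$ contains at least $cN_j$ integers. All the statements below hold for large $j$, uniformly in $d$ and in $x\in I_j$.

For $x\in I_j$ and $K\geq1$, put $u:=x-r-1$ and let $\mathcal G_x$ be the event that
$$
\max_{i\le d}\tau^{(i)}(u)\le Kn,\qquad
\max_{i,i'\le d}\big|\tau^{(i)}(u)-\tau^{(i')}(u)\big|\le K\Delta,\qquad
W_u\le K,\qquad e^{V^\uparrow(u)}<K\Delta.
$$

\begin{lem}\label{good}
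For every $\e>0$ there is $K$ such that $\PP(\mathcal G_x)\ge1-\e$.
\end{lem}

\begin{proof}
By Lemma \ref{sizes}, the variables $a_u/n$ and $w_u(\log d)/\Delta$ are tight. Apply \eqref{T2} to each of the $d$ walkers with $s=K'\log d$ and $K'\ge2$. Since $w_u(s)\le K'w_u(\log d)$ and $d(2e^{-s}+u^{-1/5})\le2^{2-K'}+o(1)$, this handles the first two conditions. By Lemma \ref{env}(i), the last two fail with probability at most $CK^{-\kappa}+(u+1)(K\Delta)^{-\kappa}\le CK^{-\kappa}$.
\end{proof}

We fix $\e$ and this $K$, and we set
$$
h:=\log\frac{4(K+3)\,d\Delta}{p_0},\qquad v:=\inf\{y\ge x:\ V(y)-V(x)\ge h\}.
$$
Note that $h-Lr\to\infty$, so that $v>x+r$. Let $\mathcal V_x$ be the event that
$$
v<x+j^2,\qquad \nu_r(x)\ge p_0,\qquad e^{V(x)-V(u)}+\sum_{x+r<y\le v}e^{V(x)-V(y)}\le j^{-2}.
$$
It depends only on $(\omega_y)_{u<y<x+j^2}$. On $\mathcal G_x\cap\mathcal V_x$ we have
\begin{equation}\label{mass}
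\sum_{y\le v}e^{-V(y)}\le(1+Kj^{-2})\frac{\pi(x)}{\nu_r(x)}\le C_0e^{-V(x)},\qquad C_0:=\frac2{\e_0p_0}.
\end{equation}

\begin{lem}\label{valley}
At most $C_0^2$ of the events $\mathcal G_x\cap\mathcal V_x$, $x\in I_j$, can occur together. Moreover,
$$
\E\big[\un_{\mathcal V_x}\big(1\wedge\Delta\nu_r(x)^d\big)\big]\ge c\,(d\Delta)^{-\kappa}\big(\Psi(\Delta,d)-j^{-2}\big).
$$
\end{lem}

\begin{proof}
Let $x$ be the smallest site whose event occurs, and let $x'>x$ be another one. The last condition in $\mathcal G_{x'}$ gives $V^\uparrow(x'-r-1)<h$, so $x'\le v+r$. By \eqref{mass} for $x'$, we have $V(x')\le V(x)+\log C_0$. Since $V\ge V(x)+h-Lr$ on $[v,v+r]$, this forces $x'<v$. So $x'$ contributes at least $e^{-V(x)}/C_0$ to the sum \eqref{mass} for $x$, which proves the first claim.

For the second claim, translate $x$ to $0$. Changing measure up to the stopping time $v$, the expectation becomes
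$$
\tE\big[e^{-\kappa V(v)}\un_{\mathcal V_0}\big(1\wedge\Delta\nu_r(0)^d\big)\big],
$$
where $V(v)\le h+L$. We have $\tp(v\ge j^2)\le\tp(V(j^2-1)<h)\le Ce^{\eta h-cj^2}$, and $h=O(j)$. Together with \eqref{trunc}, this gives the lower bound
$e^{-\kappa(h+L)}\big(\tE[\un_{\{\nu\ge p_0\}}(1\wedge\Delta\nu^d)]-j^{-2}/2\big)$.
Two nondecreasing functions of $\nu$ are nonnegatively correlated, so the last expectation is at least $\Psi(\Delta,d)/2$.
\end{proof}

\subsection{Meetings inside a valley}
For $y\geq0$, let $\mathcal F_y$ be generated by $(\omega_z)_{z\le y}$ and by all the walkers, each stopped when it hits $y$. Under $\PP$, the variables $(\omega_z)_{z>y}$ are independent of $\mathcal F_y$. Given $\mathcal F_y$ and $\omega$, the continuations of the walkers are independent with law $\po^y$.

Let $M_x$ be the event that $\mathcal G_x\cap\mathcal V_x$ occurs and that the first $d$ walkers are all at $x$ at some time $t\le(K+2)n$, before any of them has hit $v+1$. Then $M_x\in\mathcal F_{N_{j+1}}$.

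\begin{lem}\label{meet}
On $\mathcal G_x\cap\mathcal V_x$, we have $\PP(M_x\mid\mathcal F_u,\omega)\ge c\,\big(1\wedge\Delta\nu_r(x)^d\big)$.
\end{lem}

\begin{proof}
Write $\bar\nu:=\nu_r(x)$. By \eqref{classical}, $\eo^u\tau(x)\le2(r+1)e^{Lr}(K+r)=n^{o(1)}$. So with probability at least $1/2$, each of the $d$ walkers goes from $u$ to $x$ in time at most $\Delta$. We condition on their hitting times of $x$, assume that this event occurs, and put $t_0:=\max_{i\le d}\tau^{(i)}(x)$. The differences $t_0-\tau^{(i)}(x)$ are even and at most $(K+1)\Delta$.

The walk reflected at $v+1$ is reversible and positive recurrent. Its probability of return to $x$ at even times therefore decreases to $\pi(x)/\sum_{y\le v}e^{-V(y)}$. By \eqref{mass} and \eqref{golosov}, for every even $s\le(K+2)\Delta$,
$$
\po^x\big(S_s=x,\ \tau(v+1)>s\big)\ge\frac{\bar\nu}{1+Kj^{-2}}-\frac{p_0}{4d}\ge\bar\nu\Big(1-\frac1{2d}\Big).
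$$
Let $Z$ be the number of even $s\in[0,\Delta]$ such that, at time $t_0+s$, the $d$ walkers are at $x$ and none has hit $v+1$. Writing $E$ for the conditional expectation, the last display and the Markov property give
$$
EZ\ge\frac{\Delta\bar\nu^d}4,\qquad EZ^2\le EZ\Big(1+2\sum_{1\le s\le\Delta}p_s(x,x)^d\Big).
$$
Let $T:=\exp(j^{2/3})$. For $s\ge T$, \eqref{local} gives $p_s(x,x)\le\bar\nu(1+1/d)$, so these terms add up to at most $e\Delta\bar\nu^d$. By \eqref{trivial}, the other terms add up to at most $T(1-\e_0)^d$. If $d\ge j^{3/4}$, this is at most $1$. If $d<j^{3/4}$, it is at most $T\le\sqrt n\,p_0^d\le\Delta\bar\nu^d$. Hence $(EZ)^2/EZ^2\ge c(1\wedge\Delta\bar\nu^d)$, and this is a lower bound for the conditional probability that $Z>0$.
\end{proof}

\subsection{Infinitely many meetings}
Choose $k$ with $2^k\ge K+2$, and at stage $j$ take $d:=d_{2^{j+k}}$. Let $M^{(j)}:=\bigcup_{x\in I_j}M_x$. Since $(d_n)$ is nondecreasing, $\mathcal M$ occurs if infinitely many $M^{(j)}$ do. By Lemmas \ref{valley} and \ref{meet},
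$$
\PP\big(M^{(j)}\mid\mathcal F_{N_j}\big)\ge C_0^{-2}\sum_{x\in I_j}\PP(M_x\mid\mathcal F_{N_j})\ge c\,g_jY_j,
$$
where
$$
g_j:=\Phi(n,d)\big(\Psi(\Delta,d)-j^{-2}\big)_+,\qquad
Y_j:=\frac1{|I_j|}\sum_{x\in I_j}\PP(\mathcal G_x\mid\mathcal F_{N_j}).
$$
Here we used $N_j(d\Delta)^{-\kappa}\ge c\,\Phi(n,d)$, which for $\kappa<1$ holds because $d\ge\delta\log n$.

We claim that $\sum_jg_j=\infty$. Since $\Psi(2^kn,d)\le2^k\Psi(n,d)$ and $\Sigma=\infty$, we have $\sum_j\Phi(n,d)\Psi(n,d)=\infty$. It remains to replace $\Psi(n,d)$ by $\Psi(\Delta,d)$, and there is nothing to do if $\kappa<1$. When $d\le\delta\log n$, both are at least $1/2$ by \eqref{half}. The other indices $j$ have a finite total contribution if $\kappa>1$. If $\kappa=1$, Lemma \ref{regular} shows that the replacement costs at most $C\sum_jj^{-1}(\log j)^{-3/2}<\infty$ on these indices. The claim follows.

The ratio $\sum_{j\le J}g_jY_j/\sum_{j\le J}g_j$ lies in $[0,1]$ and has mean at least $1-\e$ by Lemma \ref{good}. It tends to $0$ on the event $\{\sum_jg_jY_j<\infty\}$, so this event has probability at most $\e$. By L\'evy's conditional Borel--Cantelli lemma, $\PP(\mathcal M)\ge1-\e$. Since $\e$ is arbitrary, $\PP(\mathcal M)=1$.

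\section{Quenched upper bounds for the meetings}\label{S4}

We give two bounds. The first one excludes that the walkers are ever in the same valley at the same time. The second one takes into account the cost of being at the same site.

\subsection{Gathering in a block}
For $N\in\DD$, let $\ell$ be as in Lemma \ref{env}(iv). Cover $[N,2N)$ by $\lceil N/\ell\rceil$ blocks $[u,u+\ell)$ with $N\le u<2N$. For each block, put $v:=u+2\ell$ and
$$
q:=\sup_t\po\big(\tau(u)\le t<\tau(v)\big).
$$
Suppose that the first $d$ walkers meet in this block. Then either one of them returns to $u+\ell$ after hitting $v$, or the i.i.d.\ intervals $[\tau^{(i)}(u),\tau^{(i)}(v))$ all contain the largest of their left endpoints. The latter event has probability at most $dq^{d-1}$. It also has probability at most $2q^{\lfloor d/2\rfloor}$: split the walkers into two halves, and note that the largest left endpoint of one half must lie in all the intervals of the other half. So a.s.\ for large $N$,
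\begin{equation}\label{block}
\po\big(\text{the first $d$ walkers meet in }[u,u+\ell)\big)\le dN^{-3}+\min\big(dq^{d-1},\,2q^{\lfloor d/2\rfloor}\big).
\end{equation}

\begin{prop}\label{gather}
Let $1\le\kappa\le2$ and $d_n\to\infty$. Let $\mathcal N\subset\DD$ satisfy $\sum_{N\in\mathcal N}\Phi(N,d_N)<\infty$. Then $\PP$-a.s.\ for large $N\in\mathcal N$, the first $d_N$ walkers never meet at a site of $[N,2N)$.
\end{prop}

\begin{proof}
Write $d:=d_N$ and $w:=w_u(\log d)$. The quenched estimates below hold a.s.\ for large $N$, simultaneously for all the blocks.

Let $B$ be the time needed to go from $u-\ell$ to $v$ by the walk reflected at $u-\ell$, and let $\beta:=\eo B$. By Lemma \ref{env}(iv), we can realize $B$ independently of $\tau(u)$ in such a way that $\po(\tau(v)-\tau(u)>B)\le N^{-3}$. Then \eqref{T3} gives $q\le C\beta/\sigma_u+2N^{-1/5}$. By Lemma \ref{env}(ii), $\sigma_u\ge cU_N\ge N^{0.95/\kappa}$. Consequently, either $q\le N^{-1/50}$, in which case $q^{\lfloor d/2\rfloor}\le N^{-2}$, or
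\begin{equation}\label{deep}
\beta>N^{0.9/\kappa}\qquad\text{and}\qquad q\le C\beta/\sigma_u.
\end{equation}

Since $\E\rho_0^\kappa=1$, Markov's inequality and the Borel--Cantelli lemma show that
$$
e^{V(y')-V(y)+V(z')-V(z)}\le N^{1.1/\kappa}\qquad\text{for all }u-\ell\le y\le y'\le z\le z'\le v.
$$
In particular, $\beta\le N^{1.2/\kappa}$. Assume now \eqref{deep}. By Proposition \ref{passage}(a), applied to the shifted environment, $B$ has the law of an independent sum $2\xi+B'$. Here $\xi$ is geometric with mean at most $\beta$, and $\eo B'\le C\ell^5N^{0.2/\kappa}\le N^{1/4}$.

We now bound $1-q$ from below. If $t\le a_u+c_1w$, then $\po(\tau(u)>t)\ge d^{-1/2}$ by \eqref{T1}. If $t>a_u+c_1w$, put $s:=c_1w/3$. Since $s/\sigma_u\to\infty$ and $\sigma_u\ge c\max(\sqrt N,\mu_u)$, \eqref{T2} yields
$$
\po(\tau(v)\le t)\ge\po(\tau(u)\le a_u+s)\,\po(B'\le s)\,\po(2\xi\le s)-N^{-3}\ge c\,(1\wedge w/\beta).
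$$
Thus $1-q\ge c\min(d^{-1/2},w/\beta)$. Using \eqref{deep} and $w\le C\sigma_u\log d$, we get
$$
q^{\lfloor d/2\rfloor}\le e^{-cdw/\beta}+e^{-c\sqrt d}q^3\le C\Big(1\wedge\frac{\beta}{dw}\Big)^3.
$$

Put $\underline w:=U_N\log d$ if $\kappa<2$, and $\underline w:=\sqrt{N\log N\log d}$ if $\kappa=2$. Then $w\ge c\underline w$ by Proposition \ref{passage}(b) and Lemma \ref{sizes}. Let $\beta':=\beta\un_{\{N^{0.9/\kappa}<\beta\le N^{1.2/\kappa}\}}$. We have shown that, in all cases, the probability in \eqref{block} is at most
$$
CN^{-2}+C\Big(1\wedge\frac{\beta'}{d\underline w}\Big)^3.
$$
The variables $\beta'$ and $\underline w$ are independent. Since $\beta\le C\Gamma([u-\ell,v])$, Lemma \ref{env}(iii) gives $\p(\beta'>t)\le C\ell t^{-\kappa}$ for all $t>0$. By \eqref{weak} and Lemma \ref{env}(ii), the last term has expectation at most $C\ell\,\E(d\underline w)^{-\kappa}\le C\ell\,\Phi(N,d)/N$. So the sum of our bounds over the blocks and over $N\in\mathcal N$ is a.s.\ finite. The Borel--Cantelli lemma under $\po$ ends the proof.
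\end{proof}

\subsection{Meeting at a site}
In this subsection $\kappa\le1$. We abbreviate $p_t(x):=p_t(0,x)$, and we set $\bar w_x:=c_1w_x(\log\log x)$ and $r:=2\lceil\sqrt{\log x}\,\rceil$. By Lemma \ref{env}(i), $R_x\le x^{2/\kappa}$ a.s.\ for large $x$. Fix $p_1\in(0,1)$ with $\delta\log(1/p_1)\ge3+2/\kappa$. We say that a time $t$ is \emph{heavy} for $x$ if $p_t(x)\ge p_1$.

\begin{lem}\label{heavy}
The following holds $\PP$-a.s.\ for large $x$. If some time is heavy for $x$, then $R_x\ge c\sigma_x$. If the first $\lceil\delta\log x\rceil$ walkers are all at $x$ at time $t$, then $t$ is heavy for $x$ and $t>a_x+\bar w_x$.
\end{lem}

\begin{proof}
By \eqref{classical} and the monotonicity of $p_{2k}(x,x)$, we have $p_k(x,x)\le CR_x/k$. With \eqref{T3}, this gives $p_t(x)\le Cb/\sigma_x+x^{-1/5}+CR_x/b$ for all $b>0$. Taking for $b$ a small multiple of $\sigma_x$ proves the first claim.

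Let $d:=\lceil\delta\log x\rceil$. The quenched probability that the $d$ walkers meet at $x$ at a time which is not heavy is at most $p_1^{d-1}\sum_tp_t(x)\le Cx^{-3}$. By \eqref{T1}, the probability that they all reach $x$ by time $a_x+\bar w_x$ is at most $e^{-\delta\sqrt{\log x}}$. By the first claim, they meet at $x$ at a heavy time $t\le a_x+\bar w_x$ with probability at most $\un_{\{R_x\ge cU_x\}}e^{-\delta\sqrt{\log x}}$. Since $R_x$ and $U_x$ are independent, $\p(R_x\ge cU_x)\le C\E U_x^{-\kappa}\le C/x$. So both bounds are a.s.\ summable in $x$.
\end{proof}

For $n\in\DD$, let $M(x,n,d)$ be the event that $2n\ge\bar w_x$ and that the first $d$ walkers are all at $x$ at some heavy time $t\in[a_x+n,a_x+2n)$.

\begin{lem}\label{window}
There are nonnegative functions $H(x,n,d)$ of the environment with the following properties. Almost surely for large $x$, the event $M(x,n,d)$ is empty unless $n\le x^{3/\kappa}$, and $\po(M(x,n,d))\le H(x,n,d)$ for all $n\in\DD$ and $d\le\log^2x$. For large $x$ and such $n,d$,
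\begin{equation}\label{EH}
\E H(x,n,d)\le C\,\p\Big(U_x\le\frac{Cn}{\log\log x}\Big)\,(dn)^{-\kappa}\Big(\Psi(n,d)+e^{-c\sqrt{\log x}}\Big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $2n\ge\bar w_x$ and that there is a heavy time $t\ge a_x+n$. Then $U_x\log\log x\le Cn$, $n\ge c\sigma_x\sqrt{\log\log x}$, and $R_x\ge c\sqrt x$ by Lemma \ref{heavy}.

Let $s\in[a_x+n/2,a_x+n)$ have the parity of $x$. By the monotonicity of the return probabilities and \eqref{T2},
$$
p_s(x)=\sum_{k\le s}\po(\tau(x)=k)\,p_{s-k}(x,x)\ge p_t(x)-\po(\tau(x)>s)\ge p_1/2.
$$
The time $\Lambda_x$ of the last visit to $x$ satisfies $\po(\Lambda_x=s)=p_s(x)\omega_x/R_x$ by \eqref{classical}. Summing over $s$, we get
\begin{equation}\label{leak}
\po(\Lambda_x<a_x+n)\ge cn/R_x.
\end{equation}
In particular $n\le CR_x\le x^{3/\kappa}$, and $\po(M(x,n,d))\le e^{-cdn/R_x}$.

Next we use a first moment bound. By \eqref{classical}, a walk started within distance $r$ of $x$ never visits $x$ with probability at most $re^{Lr}/R_x$. Since $re^{Lr}=x^{o(1)}=o(n)$, \eqref{leak} gives $\po(|S_t-x|\le r)\le1-cn/R_x$ for every $t\ge a_x+n$. Also $p_t(x)=0$ unless $t\ge x$. So \eqref{local} gives, for every $t\ge a_x+n$,
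$$
p_t(x)^d\le\nu_r(x)^d\big(1-cn/R_x+x^{-1/3}\big)^d\le2\,\nu_r(x)^de^{-cdn/R_x}.
$$
Summing over the $n$ possible times, we see that we can take
$$
H(x,n,d):=2\,\un_{\{U_x\log\log x\le Cn\}}\,\un_{\{R_x\ge c\sqrt x\}}\,e^{-cdn/R_x}\,\big(1\wedge n\nu_r(x)^d\big).
$$

To bound its expectation, condition on $(\omega_y)_{y\le x+r}$, and put $X:=e^{V(x+r)-V(x)}$. We have $R_x\le re^{Lr}+XR_{x+r}$, so $R_x\le2XR_{x+r}$ when $R_x\ge c\sqrt x$. By Lemma \ref{env}(i) and \eqref{weak}, the conditional expectation of $\un_{\{R_x\ge c\sqrt x\}}e^{-cdn/R_x}$ is at most $CX^\kappa(dn)^{-\kappa}$. Now $U_x$ is independent of $(X,\nu_r(x))$, and
$$
\E\big[X^\kappa\big(1\wedge n\nu_r(x)^d\big)\big]=\tE\big[1\wedge n\nu_r(0)^d\big]\le C\Psi(n,d)+Ce^{-cr}
$$
by \eqref{trunc}, because $de^{-cr}\le1$. This proves \eqref{EH}.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
The divergent case was treated in Section \ref{S3}. In the other cases, since $S^{(1)}$ tends to $+\infty$, it suffices to exclude meetings at large sites $x$. A meeting at site $x$ takes place at a time $t\ge x$, so it involves $d_t\ge d_x$ walkers. Note also that $\Sigma<\infty$ forces $d_n\to\infty$, by \eqref{half}.

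\smallskip\noindent\emph{Case $\kappa<1$ and $\Sigma<\infty$.}
By \eqref{small}, $d_x\ge\delta\log x$ for large $x$. Suppose that the first $d_t$ walkers meet at a large site $x$ at time $t$. By Lemma \ref{heavy}, $t$ is heavy and $t>a_x+\bar w_x$. Let $n\in\DD$ satisfy $n\le t-a_x<2n$. Since $d_t\ge d_n$, the event $M(x,n,d_n)$ occurs, and so $x\ge n^{\kappa/3}$. For such pairs $(x,n)$, we have $d_n\le C\log x$ and $\log\log x\ge c\log d_n$. By \eqref{EH} and Lemma \ref{env}(ii), the sum of $\E H(x,n,d_n)$ over these pairs is at most
$$
C\sum_{n\in\DD}\Big(\frac n{\log d_n}\Big)^\kappa(d_nn)^{-\kappa}\Big(\Psi(n,d_n)+e^{-c\sqrt{\log n}}\Big)\le C(\Sigma+1).
$$
The Borel--Cantelli lemma under $\po$ gives $\PP(\mathcal M)=0$.

\smallskip\noindent\emph{Case $\kappa=1$ and $\Sigma<\infty$.}
By \eqref{half}, Proposition \ref{gather} applies to the set of $N\in\DD$ with $d_N\le\delta\log(2N)$. Consider another $N\in\DD$, and put $d:=d_N$ and $m:=N\log d$. By Lemma \ref{heavy}, if the first $d$ walkers meet at $x\in[N,2N)$, then $M(x,n,d)$ occurs for some $n\in\DD$. By \eqref{EH} and Lemma \ref{env}(ii),
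\begin{align*}
\sum_{N\le x<2N}\sum_{n\in\DD}\E H(x,n,d)
&\le\frac{CN}d\sum_{n\in\DD}\frac{1\wedge(n/m)^2}{n}\Big(\Psi(n,d)+e^{-c\sqrt{\log N}}\Big)\\
&\le C\,\frac{\Psi(N\log^2N,d)}{d\log d}+\frac C{\log^2N}\\
&\le C\,\Phi(N,d)\Psi(N,d)+\frac C{\log N\,(\log\log N)^{3/2}}.
\end{align*}
In the second line we split the sum at $n=N\log^2N$, and in the third we used Lemma \ref{regular}. The bound is summable over $N\in\DD$, and we conclude as before.

\smallskip\noindent\emph{Case $1<\kappa\le2$ and $\Sigma<\infty$.}
Here $\sum_{N\in\DD}\Phi(N,d_N)<\infty$, and we apply Proposition \ref{gather} with $\mathcal N=\DD$.

\smallskip\noindent\emph{Case $\kappa>2$.}
The time $\tau(u)$ is a sum of $u$ independent integer variables whose atoms are at most $1-\e_0$. By the Kolmogorov--Rogozin inequality \cite{Rog}, its atoms are at most $Cu^{-1/2}$. So in \eqref{block},
$$
q\le CN^{-1/2}\eo^u\tau(v)\le CN^{-1/2}\sum_{u\le y<v}W_y.
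$$
Choose $2<s<\kappa\wedge3$. Then $\E q^3\le\E q^s\le C\ell^sN^{-s/2}$, which is summable over the blocks and over $N\in\DD$. Hence \eqref{block} with $d=4$ shows that the first four walkers meet only finitely often.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The cases $\kappa>1$ follow from the theorem, by taking for $d_n$ powers of $\log n$ or of $\log\log n$. Let $\kappa\le1$. The two series in \eqref{nu} and $\omega_0$ are independent. The essential infima of the two series are $\omega_+/(2\omega_+-1)$ and $(1-\omega_-)/(1-2\omega_-)$. The right-hand side of \eqref{nu} is affine in $\omega_0$, and evaluating it at $\omega_\pm$ shows that the essential supremum of $\nu$ is $p_*$.

Take $d_n=\lceil a\log n\rceil$ for large $n$. If $a>c_*$, then $\Psi(n,d_n)\le n^{1-a/c_*}$ and the series converges. If $0<a<c_*$, then $\liminf_n\Psi(n,d_n)\ge\tp(\nu>e^{-1/a})>0$, and the series diverges because $\kappa\le1$.
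\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The first series in \eqref{nu} is $W_{-1}$. If $k\geq1$ is the first index with $\rho_{-k}\ne\rho_-$, then $W_{-1}$ exceeds its essential infimum by an amount between $c\rho_-^k$ and $C\rho_-^kW_{-k-1}$. So this excess is at most $s\in(0,1]$ with probability of order $s^{\log\p[\rho_0=\rho_-]/\log\rho_-}$. The second series is treated in the same way, with $1/\rho_+$ in place of $\rho_-$ and with $\tp[\rho_1=\rho_+]=\rho_+^\kappa\,\p[\rho_0=\rho_+]$. Therefore $\tp(\nu\ge p_*e^{-s})\asymp s^\alpha$ for $0<s\le1$, where $\alpha:=\gamma-\kappa>0$.

For $d=c_*(\log n+y)$ with $|y|\le\frac12\log n$, we have $n\nu^d=e^{-y}(\nu/p_*)^d$. It follows that
$$
\Psi(n,d)\asymp e^{-y}d^{-\alpha}\quad\text{if }y\ge0,\qquad\qquad \Psi(n,d)\asymp(1+|y|)^\alpha d^{-\alpha}\quad\text{if }y\le0.
$$
For $d_n=\lceil c_*(\log n+\lambda\log\log n)\rceil$ with $\lambda\ge0$, the series $\Sigma$ behaves like $\sum_jj^{-\lambda-\gamma}(\log j)^{-\kappa}$. For $d_n=\lceil c_*\log n-(\log n)^\lambda\rceil$ with $0<\lambda<1$, it behaves like $\sum_jj^{\lambda\alpha-\gamma}(\log j)^{-\kappa}$. Both sequences are eventually nondecreasing, so Theorem \ref{main} gives the result.
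\end{proof}

\section{Appendix: passage times and regularity of the infinite valley}\label{S5}

\begin{proof}[Proof of Proposition \ref{passage}]
We drop the index $x$. Let $Q$ be the transition matrix on $\{0,\dots,x-1\}$ of the walk reflected at $0$ and killed at $x$. By a theorem which goes back to Karlin and McGregor and to Keilson (see Fill \cite[Theorem 1.2]{Fill}),
$$
\eo z^{A}=\prod_\theta\frac{(1-\theta)z}{1-\theta z},
$$
where $\theta$ runs over the eigenvalues of $Q$. These are simple, lie in $(-1,1)$, and are symmetric about $0$ because the walk has period two. Grouping $\theta$ with $-\theta$, we see that $A$ has the law of $\un_{\{x\text{ odd}\}}+2\sum_{\theta>0}\xi_\theta$, where the $\xi_\theta$ are independent and $\po(\xi_\theta>k)=\theta^{2k}$ for integers $k\ge0$.

Let $\theta_1$ be the largest eigenvalue, $\xi:=\xi_{\theta_1}$ and $A':=A-2\xi$. Then $\mu=1/(1-\theta_1)$ and $\mu\le\eo(2\xi)\le2\mu$. Since $\theta_1^2\ge Q^2(0,0)\ge\e_0$, we have $\sigma^2\ge\mathrm{Var}_\omega(2\xi)\ge\e_0\mu^2$. Also, $A$ is the sum of the independent passage times from $y$ to $y+1$, whose variances are bounded below for $y\geq1$. So $\sigma$ is nondecreasing in $x$ and $\sigma^2\ge cx$.

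\smallskip\noindent\emph{Proof of (a) and (b).}
The Green matrix $G=(I-Q)^{-1}$ is given by
$$
G(y,z)=\hat\pi(z)\sum_{k=\max(y,z)}^{x-1}e^{V(k)},
$$
where $\hat\pi(0)=1$ and $\hat\pi(z)=\pi(z)$ for $z\ge1$. Note that $1\le\hat\pi(z)e^{V(z)}\le1/\e_0$. The generating function gives $a=\operatorname{tr}G$ and $\sigma^2=\operatorname{tr}G^2-\operatorname{tr}G$. As $m^2-m\ge(m^2-1)/2$ for every eigenvalue $m$ of $G$, we get
$\frac12(\operatorname{tr}G^2-x)\le\sigma^2\le\operatorname{tr}G^2$.
The bounds on $a$ and $\sigma$ in (b) follow, since $\sum_yG(y,y)^2\le\operatorname{tr}G^2\le C\sum_yW_yR_y^2$.

The number $\mu$ is the best constant in the inequality $\sum_y\hat\pi(y)f(y)^2\le\mu\sum_ye^{-V(y)}(f(y+1)-f(y))^2$, for functions with $f(x)=0$. The discrete Hardy inequality (see Miclo \cite{Mic}) states that
$$
b\le\mu\le4b,\qquad b:=\max_{0\le y<x}\Big(\sum_{z=0}^y\hat\pi(z)\Big)\Big(\sum_{k=y}^{x-1}e^{V(k)}\Big).
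$$
This completes (b).

The eigenvalues of $G$ are positive with sum $a$. Hence $\mu\ge a/x$, and $\mu(a-\mu)$ is at most their second elementary symmetric function, which is
$$
\sum_{y<z}\big[G(y,y)G(z,z)-G(y,z)G(z,y)\big]=\sum_{y\le y'<z\le z'}\hat\pi(y)e^{V(y')}\hat\pi(z)e^{V(z')}.
$$
Since $\eo A'\le a-\mu$, this proves (a).

\smallskip\noindent\emph{Proof of (c).}
The law of $\sum_{\theta>0}\xi_\theta$ is log-concave, as a convolution of geometric laws. The atoms of a log-concave law on $\Z$ are at most an absolute constant divided by its standard deviation \cite{BMM}. This gives the first bound.

Let $\varphi(\lambda):=\log\eo e^{\lambda(A-a)}$. Then $\varphi''(\lambda)=\sum_{\theta>0}4\theta^2e^{2\lambda}(1-\theta^2e^{2\lambda})^{-2}$. If $|\lambda|\le1/(8\mu)$, then $|e^{2\lambda}-1|\le(1-\theta^2)/2$ for all $\theta>0$. So $\varphi''(\lambda)\asymp\varphi''(0)=\sigma^2$ in this range, and
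$$
c\lambda^2\sigma^2\le\varphi(\lambda)\le C\lambda^2\sigma^2,\qquad|\lambda|\le1/(8\mu).
$$
Chernoff's inequality with $|\lambda|=\min(\sqrt s/\sigma,1/(8\mu))$ gives the second bound.

For the third one, fix a small constant $\e>0$, put $\lambda:=\e\sqrt s/\sigma$, and let $s$ be large. Suppose first that $2\lambda\le1/(8\mu)$, so that $w(s)\le C\sigma\sqrt s$. By the Paley--Zygmund inequality,
$$
\po\big(\lambda(A-a)>\varphi(\lambda)-\log2\big)\ge\tfrac14e^{-\varphi(2\lambda)}\ge e^{-s/2},
$$
and on this event $A-a>c\sigma\sqrt s$.

Otherwise $\sigma\le16\e\mu\sqrt s$, and $w(s)\le C\mu s$. Since $\theta_1^2\ge\e_0$, we have $\po(2\xi>\e\mu s)\ge\theta_1^{\e\mu s}\ge e^{-s/4}$. Independently, $A'\ge\eo A'-2\sigma$ with probability at least $3/4$. When both events occur, $A-a>\e\mu s-2\mu-2\sigma\ge\e\mu s/2$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{regular}]
The two integrands differ by at most $1/\log n$, unless $\log^{-3}n\le n\nu^d\le\log^2n$. Since $d\ge\delta\log n$, this condition confines $1/\nu$ to an interval of length at most $C\log\log n/\log n$. By \eqref{nu}, given $(\omega_y)_{y\ge0}$, it confines $W_{-1}$ to an interval of length at most $(\log n)^{-1/2}$. It is therefore enough to prove that, for $k\geq1$ and every real interval $I$,
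\begin{equation}\label{sperner}
|I|<ce^{-Lk}\quad\Longrightarrow\quad\p(W_{-1}\in I)\le Ck^{-1/2},
\end{equation}
and to take $k$ of order $\log\log n$.

We use the antichain argument of Erd\H{o}s for the Littlewood--Offord problem. Choose $b_0<b_1$ such that $\{\rho_0\le b_0\}$ and $\{\rho_0\ge b_1\}$ have positive probability. Each of $\rho_{-1},\dots,\rho_{-k}$ can be generated as follows. With a fixed small probability the index is \emph{marked}, and a fair coin selects between a sample conditioned on the first event and a sample conditioned on the second. Otherwise the value is drawn from the residual law.

Condition on everything except the coins of the $m$ marked indices. Switching one coin from the low value to the high one increases $W_{-1}$ by at least $(b_1-b_0)e^{-Lk}$. So if $|I|$ is smaller than this number, the coin configurations with $W_{-1}\in I$ form an antichain of $\{0,1\}^m$. By Sperner's theorem, they have probability at most $C(1+m)^{-1/2}$. Averaging over the binomial variable $m$ gives \eqref{sperner}.
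\end{proof}

\end{document}
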